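\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\ka}{\mathcal{A}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\TTT}{\mathsf{T}}
\newcommand{\SSS}{\mathsf{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\begin{center}
{\Large\bfseries\sffamily Autoequivalences without crepant contractions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
\small\noindent
In every dimension at least four we construct smooth projective toric varieties, and varieties of general type, which have non-standard derived autoequivalences but no crepant contraction. The toric examples have no other $K$-equivalent model, and every braid group acts faithfully on the derived category of one of them. More generally, every admissible subcategory on any smooth projective variety yields an autoequivalence of this kind.
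\end{quote}

\bigskip

\noindent
This article is about the origin of non-standard autoequivalences of the derived category of a smooth projective variety $X$ for which $K_X$ or $-K_X$ is big. If this divisor is ample, there are none \cite{BO}. For surfaces, Ishii and Uehara \cite{IU} and Broomhead and Ploog \cite{BP} showed that twists along $-2$-curves account for all of them, provided these curves form chains of type $A$. This covers all toric surfaces. Every $-2$-curve can be contracted crepantly, so these autoequivalences are explained by birational geometry.

The usual constructions in higher dimensions also start from a crepant contraction. They include flop functors \cite{Br}, twists along exceptional loci \cite{ST,Ho}, noncommutative twists \cite{DW}, window shifts \cite{HLS}, and the symmetries of \cite{Don}. It is therefore natural to hope for a higher-dimensional version of \cite{BP} in which the group is generated by standard functors and functors attached to crepant contractions of $X$ and its flops. The weakest form of this hope is a strengthening of the Bondal--Orlov theorem: without crepant contractions, all autoequivalences should be standard. Ito and Olander \cite{IO} reach this conclusion when $K_X$ is big or anti-big on every subvariety. Ito, Zeng and Zeng \cite{IZZ} show that for toric $X$ this means that no curve has canonical degree zero, and they obtain twists from certain divisors which violate the condition.

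We prove that even the weakest form fails in every dimension $n\geq4$, both for toric varieties (Theorem~\ref{thm:toric}) and for varieties of general type (Theorem~\ref{thm:gentype}). The autoequivalences which birational geometry misses are plentiful. By Theorem~\ref{thm:main}, they encode all admissible subcategories of all smooth projective varieties. Even in the toric case, the relations between them can depend on the characteristic of the ground field.

The categorical tools are known. The criterion for a structure sheaf to be spherical is due to Seidel and Thomas \cite[Lemma 3.4]{ST}, and its fibred version to Horja \cite{Ho} and Anno and Logvinenko \cite{AL1}. Restrictions of spherical functors to admissible subcategories appear in \cite{Add,AA,HLS}. The new ingredient is geometric: the vanishing which these criteria require can hold although every invariant curve has a positive normal direction. We obtain it from a line bundle without cohomology, called immaculate in \cite{ABKW}, on one of the three special toric surfaces of \cite{BP}.

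\section{Setup and results}

\noindent
We work over an algebraically closed field $\kk$ and write $\DDD(X)$ for the bounded derived category of coherent sheaves on a smooth projective variety $X$. Functors are derived, $\SSS$ denotes Serre functors, and $\Hom^\bullet$ is the graded space of all morphisms. The \emph{standard} autoequivalences form the subgroup $A(X)\subset\Aut(\DDD(X))$ generated by automorphisms, line bundles and shifts.

By a \emph{crepant contraction} we mean a morphism $f\colon X\to Y$ to a separated algebraic space of finite type which contracts at least one curve, and such that $K_X.C=0$ for every contracted curve $C$. This is deliberately broad. It includes flopping contractions, divisorial crepant contractions and $K$-trivial fibrations, with or without projective target.

Let $X\dashrightarrow X'$ be a birational map of smooth projective varieties, with normalised graph $G$. It is a \emph{$K$-equivalence} if $K_{G/X}=K_{G/X'}$.

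For a closed subset $B\subset X$ of codimension at least two, put
\[ \Aut_B(\DDD(X)) := \{\varphi\in\Aut(\DDD(X)) \mid \varphi(F)|_{X\setminus B}\cong F|_{X\setminus B}\text{ for all }F\in\DDD(X)\}. \]
\emph{This subgroup meets $A(X)$ trivially.} Indeed, testing on skyscraper sheaves shows that a standard element is the twist by a line bundle. Testing on $\ko_X$ shows that this bundle is trivial outside $B$, hence trivial.

\begin{theorem} \label{thm:main}
Let $V$ be any smooth projective variety and $n=\dim V+4$. There is a smooth projective variety $X$ of dimension $n$, toric if $V$ is, which satisfies:

\noindent
\begin{tabular}{l p{0.88\textwidth}}
(1) & The divisor $-K_X$ is big. \\
(2) & $X$ has no crepant contraction. \\
(3) & Every $K$-equivalence $X\dashrightarrow X'$ is an isomorphism.
\end{tabular}

\noindent
Moreover, there are a subvariety $B\subset X$ of codimension two and a Fourier--Mukai functor $\Psi\colon\DDD(V)\to\DDD(X)$ with the following properties.

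\noindent
\begin{tabular}{l p{0.88\textwidth}}
(i) & $\Hom^\bullet(\Psi E,\Psi E')\cong\Hom^\bullet(E,E')\oplus\Hom^\bullet(E',E)^*[-n]$ for all $E,E'\in\DDD(V)$, and $\Psi$ takes exceptional objects to spherical ones. \\
(ii) & The restriction of $\Psi$ to any admissible subcategory $\ka\subset\DDD(V)$ is a spherical functor, and its twist $\TTT_\ka$ lies in $\Aut_B(\DDD(X))$. \\
(iii) & The map $\ka\mapsto\TTT_\ka$ is injective. If $\ka\neq0$, then no non-zero power of $\TTT_\ka$ is standard.
\end{tabular}
\end{theorem}

When $V$ is a point, $X$ is a toric fourfold of Picard number seven. Other toric choices of $V$ give the next result.

\begin{theorem} \label{thm:toric}
There are smooth projective toric varieties $X$ satisfying (1)--(3) of each of the following kinds.

\noindent
\begin{tabular}{l p{0.88\textwidth}}
(a) & $X$ has any prescribed dimension $n\geq4$, and $\Aut_B(\DDD(X))$ contains a free group of rank two. \\
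(b) & $\Aut_B(\DDD(X))$ contains any prescribed braid group. \\
(c) & For a prescribed integer $\ell\geq2$, the fan of $X$ is independent of $\kk$, and so is a pair of toric line bundles on $B$. They are spherical on $X$. Their twists generate a free group of rank two if $\ell=0$ in $\kk$, and commute otherwise.
\end{tabular}
\end{theorem}

The same phenomenon occurs when the canonical divisor is big.

\begin{theorem} \label{thm:gentype}
Let $\kk=\IC$ and $n\geq4$. There is a smooth projective variety $X$ of general type and dimension $n$, without crepant contractions, such that $\Aut(\DDD(X))$ contains a free group of rank two meeting $A(X)$ trivially.
\end{theorem}

\begin{remark}
Over $\IC$, any Fourier--Mukai partner of a variety with big anti-canonical divisor is $K$-equivalent to it \cite[Theorem 2.3]{Kaw}. So the varieties of Theorem~\ref{thm:main} are determined by their derived categories. Of the two conclusions of the Bondal--Orlov theorem, they satisfy the first and violate the second.
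\end{remark}

\begin{remark}
We do not compute the full autoequivalence groups of these varieties, and we do not treat threefolds. Our results show that a general description in dimension at least four needs generators which are not attached to any crepant contraction or flop.
\end{remark}

\section{From exceptional to spherical objects}
\label{sec:functor}

\noindent
Let $Z$ be the blow-up of $\IP^1\times\IP^1$ in its four torus-fixed points. Its eight invariant curves are the exceptional curves $E_1,\dots,E_4$ and the strict transforms $C_1,\dots,C_4$ of the invariant rulings. Each $C_i$ is a $-2$-curve meeting two of the $E_j$. With $H$ the pull-back of $\ko(1,1)$, put
\[ L:=\ko_Z\big(H-\textstyle\sum E_j\big), \qquad L':=\omega_Z\otimes L^{-1}=\ko_Z\big(-3H+2\textstyle\sum E_j\big). \]
Note that $L^{2}=\ko_Z(\sum C_i)$. Thus $L$ witnesses the fact, observed in \cite{BP}, that the $-2$-curves of this surface span a non-primitive sublattice of the Picard group.

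\begin{lemma} \label{lem:Z}
We have $H^\bullet(L)=H^\bullet(L')=0$, the bundle $L'^{-1}$ is big, and
\[ L.E_j=1,\qquad L'.E_j=-2,\qquad L.C_i=-1,\qquad L'.C_i=1. \]
\end{lemma}

\begin{proof}
The direct image of $L$ is $I(1,1)$, where $I$ is the ideal of the four points. Each of the four monomial sections of $\ko(1,1)$ is non-zero at exactly one of these points, so the evaluation map $H^0(\ko(1,1))\to\kk^4$ is bijective. Hence $H^\bullet(L)=0$, and Serre duality gives $H^\bullet(L')=0$. The bundle $L'^{-1}=\ko_Z(H+\sum C_i)$ is big because $H$ is. The degrees follow from $H.E_j=0$ and $H.C_i=1$.
\end{proof}

Given $V$, choose a line bundle $M$ on $V$ such that $M$ and $M\otimes\omega_V^{-1}$ are both ample. On $B:=Z\times V$ define
\[ N_0:=\ko_B,\qquad N_1:=L\boxtimes M,\qquad N_2:=L'\boxtimes(\omega_V\otimes M^{-1}), \]
so that $N_1\otimes N_2=\omega_B$. Our variety is the bundle of lines
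\[ \pi\colon X:=\IP(N_0\oplus N_1\oplus N_2)\to B. \]
It is smooth and projective of dimension $n$, and toric if $V$ is. Since the rank three bundle has determinant $\omega_B$, the relative Euler sequence gives $\omega_X=\ko_\pi(-3)$. On the three sections $B_j:=\IP(N_j)$ we therefore have
\begin{equation}\label{eq:canonical}
 \omega_X|_{B_j}=N_j^{3}.
\end{equation}
We identify $B$ with $B_0$. The complement of $\IP(N_1\oplus N_2)$ in $X$ is the total space of $N:=N_1\oplus N_2$, with zero section $i\colon B\to X$.

Let $\rho\colon B\to V$ be the projection, and set
\[ h:=\rho\pi\colon X\to V,\qquad \Psi:=i_*\rho^*\colon\DDD(V)\to\DDD(X). \]
Then $h^*$ is fully faithful and $h_*\Psi\cong\mathrm{id}$. By \eqref{eq:canonical}, we also have $\SSS_X\Psi\cong\Psi[n]$.

We use the following criterion of Rouquier and Anno; see \cite{Add,AL2}. Let $F\colon\ka\to\DDD(X)$ be a Fourier--Mukai functor defined on an admissible subcategory, with right adjoint $F^R$. Suppose that $\mathsf{C}:=\cone(\mathrm{id}\to F^RF)$ is an equivalence and that $\SSS_XF\mathsf{C}\cong F\SSS_\ka$. Then $F$ is spherical, and its twist $\cone(FF^R\to\mathrm{id})$ is an autoequivalence. The cones are formed with kernels, which is possible because projections to admissible subcategories have kernels \cite{Ku}.

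\begin{lemma} \label{lem:functor}
The functor $\Psi$ has properties (i)--(iii) of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
The right adjoint of $\Psi$ is $\Psi^R=\rho_*i^!$. The Koszul resolution of the zero section shows that $i^!i_*$ is the tensor product with $\ko_B\oplus N[-1]\oplus\omega_B[-2]$. We have $\rho_*\ko_B=\ko_V$ and $\rho_*\omega_B=\omega_V[-2]$, and Lemma~\ref{lem:Z} gives $\rho_*N=0$. Therefore
\[ \Psi^R\Psi\cong\mathrm{id}\oplus(-\otimes\omega_V[-4])=\mathrm{id}\oplus\SSS_V[-n], \]
and the unit is the inclusion of the first summand. Together with Serre duality on $V$ and the triviality of $\omega_X|_B$, this proves (i).

Let $\alpha\colon\ka\to\DDD(V)$ be an admissible subcategory, with right adjoint $\alpha^!$, and put $F:=\Psi\alpha$. The Serre functor of $\ka$ is $\alpha^!\SSS_V\alpha$. Hence $\mathsf{C}\cong\SSS_\ka[-n]$, which is an equivalence, and $\SSS_XF\mathsf{C}\cong F\SSS_\ka$. So the twist $\TTT_\ka$ is an autoequivalence. Objects in the image of $F$ are supported on $B$. Thus the natural morphism $\eta\colon\mathrm{id}\to\TTT_\ka$ is invertible on $X\setminus B$, which proves (ii).

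For (iii), let ${}^\perp\ka$ consist of those $E\in\DDD(V)$ with $\Hom^\bullet(E,\ka)=0$. We claim that for every $m\geq1$
\begin{equation}\label{eq:recover}
 {}^\perp\ka=\{E\in\DDD(V)\mid \TTT_\ka^m(h^*E)\cong h^*E\}.
\end{equation}
For $E'\in\ka$, Serre duality on $X$ gives
\[ \Hom^\bullet(\Psi E',h^*E)\cong\Hom^\bullet(h^*E,\Psi E')^*[-n]\cong\Hom^\bullet(E,E')^*[-n]. \]
So $E\in{}^\perp\ka$ if and only if $F^Rh^*E=0$, and in that case $\TTT_\ka$ fixes $h^*E$.

Conversely, assume $\TTT_\ka^m(h^*E)\cong h^*E$. Composing $m$ instances of $\eta$ with this isomorphism gives an endomorphism of $h^*E$ which is invertible on $X\setminus B$. It equals $h^*u$ for an endomorphism $u$ of $E$. As $X\setminus B\to V$ is flat and surjective, $u$ is invertible. Therefore $\eta\colon h^*E\to\TTT_\ka(h^*E)$ is a split monomorphism, and the counit $FF^Rh^*E\to h^*E$ vanishes. This counit is adjoint to the identity of $F^Rh^*E$, so $F^Rh^*E=0$. This proves \eqref{eq:recover}.

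Since $\ka=({}^\perp\ka)^\perp$, the twist determines $\ka$, and it has infinite order unless $\ka=0$. Its powers lie in $\Aut_B(\DDD(X))$, which meets $A(X)$ trivially.
\end{proof}

If $\ka$ is generated by one exceptional object $E$, then $\TTT_\ka$ is the Seidel--Thomas twist $\TTT_{\Psi E}$.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\noindent
By Lemma~\ref{lem:functor}, it remains to verify (1)--(3) for the variety $X$ of Section~\ref{sec:functor}. We proceed as follows.

\noindent
\begin{tabular}{l p{0.85\textwidth}}
Step 1: & Show that $-K_X$ is big. \\
Step 2: & Find the invariant curves of canonical degree zero, and place each on a ruled surface where it has positive self-intersection. \\
Step 3: & Use these surfaces to exclude crepant contractions. \\
Step 4: & Use them again to exclude $K$-equivalences.
\end{tabular}

\noindent
Two general lemmas are proved at the end of the section. Curves are always integral.

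\medskip\noindent
\emph{Step 1.}
Let $\xi$ be the class of $\ko_\pi(1)$, so that $-K_X=3\xi$. Let $D$ be the class of $N_2^{-1}$. It is big on $B$, by Lemma~\ref{lem:Z} and the choice of $M$. Since $\xi$ is $\pi$-ample, $\xi+m\pi^*D$ is big for $m\gg0$. The projection $\ko_\pi(-1)\to\pi^*N_2$ shows that $\xi-\pi^*D$ is effective. Hence
\[ (m+1)\xi=(\xi+m\pi^*D)+m(\xi-\pi^*D) \]
is big.

\medskip\noindent
\emph{Step 2.}
Let $T_Z$ be the torus of $Z$, and linearise $L$ and $L'$. Then $T:=T_Z\times\Gm^2$ acts on $X$ over $V$, with the second factor scaling $N_1$ and $N_2$.

Let $\Gamma\subset X$ be a $T$-invariant curve. If $\pi$ contracts $\Gamma$, then $K_X.\Gamma<0$. Otherwise $\Gm^2$ fixes $\Gamma$ pointwise, so $\Gamma$ lies in one of the sections $B_j\cong Z\times V$. There it is of one of three kinds, where $v\in V$ is any point and $z\in Z$ is a fixed point:
\[
\begin{array}{c|ccc}
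 & \Gamma=E_j\times\{v\} & \Gamma=C_i\times\{v\} & \Gamma\subset\{z\}\times V \\ \hline
N_1.\Gamma & 1 & -1 & >0 \\
N_2.\Gamma & -2 & 1 & <0
\end{array}
\]
No entry is zero, so \eqref{eq:canonical} gives the first of two facts:

\smallskip
\noindent (A) \emph{A $T$-invariant curve has canonical degree zero if and only if it lies in $B$.}
\smallskip

Every column has a positive entry. So for an invariant curve $\Gamma\subset B$ we can choose $j\in\{1,2\}$ with $N_j.\Gamma>0$. Let $S_\Gamma$ be the ruled surface $\IP(N_0\oplus N_j)$ over the normalisation of $\Gamma$. Its section $\Gamma_0:=\IP(N_0)$ has normal bundle $N_j$. This gives the second fact:

\smallskip
\noindent (B) \emph{The finite morphism $S_\Gamma\to X$ maps $\Gamma_0$ birationally onto $\Gamma$, and maps the rulings to lines in fibres of $\pi$. Moreover, $\Gamma_0^2>0$.}

\medskip\noindent
\emph{Step 3.}
Suppose that $f\colon X\to Y$ is a crepant contraction. By Lemma~\ref{lem:limit}, it contracts a $T$-invariant curve $\Gamma$, and $\Gamma\subset B$ by (A). By (B) and Lemma~\ref{lem:surface}, the morphism $f$ is constant on the image of $S_\Gamma$. It thus contracts a line in a fibre of $\pi$. Such a line has canonical degree $-3$, a contradiction.

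\medskip\noindent
\emph{Step 4.}
Let $X\dashrightarrow X'$ be a $K$-equivalence, and let $p\colon G\to X$ and $q\colon G\to X'$ be the projections from the normalised graph. No curve is contracted by both. Since $X$ and $X'$ are smooth, the exceptional loci of $p$ and $q$ are the supports of $K_{G/X}$ and $K_{G/X'}$. They are therefore the same divisor $R$. In particular, the birational map is an isomorphism in codimension one.

Take a very ample divisor $A'$ on $X'$, with strict transform $A$ on $X$. Then $X'$ is the $\mathrm{Proj}$ of the section ring of $A$. A $T$-linearisation of $\ko_X(A)$ induces actions on $X'$ and $G$ for which $p$ and $q$ are equivariant. The closed set $W:=p(R)$ is $T$-invariant and contains the base locus of $|A|$.

We show that $W\subset B$. Let $x\in W$ be a fixed point. By Borel's theorem there is a fixed point $z\in R$ over $x$. Some curve through $z$ is contracted by $q$, and by Lemma~\ref{lem:limit} we may take it to be invariant. Its image in $X$ is an invariant curve through $x$ of canonical degree zero. So $x\in B$ by (A). It follows that $W$ is disjoint from $\IP(N_1\oplus N_2)$, because a non-empty intersection would contain a fixed point. Thus $W$ is a complete subset of the total space of $N$ which is stable under scaling, and it lies in the zero section.

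Next we show that $A$ is nef. By Lemma~\ref{lem:limit}, it suffices to test invariant curves $\Gamma$. If $\Gamma\not\subset B$, then $\Gamma$ is not in the base locus, so $A.\Gamma\geq0$. If $\Gamma\subset B$, the image of $S_\Gamma$ is still not in the base locus, so $A$ pulls back to an effective class on $S_\Gamma$. The curve $\Gamma_0$ is nef by (B), and again $A.\Gamma\geq0$.

Finally, write $p^*A=q^*A'+R'$ with $R'$ supported on $R$. The negativity lemma says that an exceptional divisor which is relatively nef is anti-effective. (See \cite[Lemma 3.39]{KM}; it reduces to surfaces and holds in every characteristic.) Here $-R'$ is $p$-nef and $R'$ is $q$-nef, so $R'=0$. A curve contracted by $p$ then has degree zero on $q^*A'$, so it is also contracted by $q$. There is no such curve. Hence $R$ is empty and $X\dashrightarrow X'$ is an isomorphism.

This completes the proof, once the following lemmas are established. In both, $Y$ is a separated algebraic space of finite type.

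\begin{lemma} \label{lem:surface}
Let $S$ be a smooth projective surface and $g\colon S\to Y$ a morphism. Let $D\neq0$ be an effective divisor all of whose components are contracted by $g$. If $D^2>0$, then $g$ is constant. If $D^2=0$, then $g$ contracts the components of every effective divisor numerically equivalent to $D$.
\end{lemma}

\begin{proof}
The curves contracted by a generically finite morphism have negative definite intersection form. This statement is \'etale local on the target, so it applies to $Y$. Since $D^2\geq0$, the image of $g$ has dimension at most one, and it is therefore a projective scheme. Let $P$ be the pull-back of an ample class on the image. Then $P$ is nef, $P.D=0$, and a curve is contracted exactly when its $P$-degree is zero. This gives the second claim. If $D^2>0$, the Hodge index theorem shows that $P$ is numerically trivial, which gives the first.
\end{proof}

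\begin{lemma} \label{lem:limit}
Let a torus $T$ act on a projective scheme $W$, and let $\Gamma\subset W$ be a curve. Then $\Gamma$ is numerically equivalent to a positive combination of invariant curves $\Gamma_i$ whose union contains every fixed point on $\Gamma$. Any morphism $W\to Y$ which contracts $\Gamma$ also contracts all $\Gamma_i$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a one-parameter subgroup and $\widetilde\Gamma$ the normalisation of $\Gamma$. Consider the rational map $\widetilde\Gamma\times\IP^1\dashrightarrow W$ given by $(x,t)\mapsto\lambda(t)x$. After blowing up points over $0$ and $\infty$, it becomes a morphism on a smooth surface. The fibre over $1$ pushes forward to $\Gamma$. The fibre over $0$ pushes forward to the limit cycle of $\lambda(t)\Gamma$.

This cycle is numerically equivalent to $\Gamma$ and contains its fixed points. By Lemma~\ref{lem:surface}, it is contracted whenever $\Gamma$ is. Its components are invariant under $\lambda$, and under every subtorus which preserves $\Gamma$. Now repeat the construction for each factor of $T\cong\Gm^r$ in turn.
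\end{proof}

\section{Toric varieties and proof of Theorem \ref{thm:toric}}
\label{sec:toric}

\noindent
We apply Theorem~\ref{thm:main} to toric varieties $V$. We need three known facts about spherical objects on a smooth projective variety of dimension at least two.

\begin{itemize}
\item If $\Hom^\bullet(S,S')=0$, then $\TTT_S$ and $\TTT_{S'}$ commute \cite{ST}.
\item Suppose that $\dim\Hom^\bullet(S_i,S_j)$ is $1$ for $|i-j|=1$ and $0$ for $|i-j|>1$. Then the twists along $S_1,\dots,S_m$ define a faithful action of the braid group on $m+1$ strands \cite[Theorem 1.3]{ST}.
\item If $\dim\Hom^\bullet(S,S')\geq3$, then $\TTT_S$ and $\TTT_{S'}$ generate a free group of rank two. This is due to Keating \cite{Ke}; see \cite{Ki} for the general categorical setting.
\end{itemize}

\noindent
All spherical objects below are supported on $B$, so their twists lie in $\Aut_B(\DDD(X))$.

\medskip\noindent
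\emph{Free groups.}
Take $V=\IP^{n-4}$. The sheaf $\ko_B=\Psi(\ko_V)$ is spherical, and so is its tensor product with any line bundle $A$ on $X$. For $A$ sufficiently ample we have $\dim\Hom(\ko_B,\ko_B\otimes A)\geq3$. This proves (a).

\medskip\noindent
\emph{Braid groups.}
Let $F_1$ be the blow-up of $\IP^2$ in a fixed point, with exceptional curve $E$. Then $H^\bullet(\ko(E))=\kk$ and $H^\bullet(\ko(-E))=0$. Take $V=F_1^{\,m}$, and let $D_j$ be the pull-back of $E$ from the $j$-th factor. For $0\leq j\leq m$ put $P_j:=\ko_V(D_1+\dots+D_j)$. By the K\"unneth formula, $\Hom^\bullet(P_i,P_j)$ is spanned by the natural inclusion if $i\leq j$, and it vanishes if $i>j$.

For $1\leq j\leq m$ let $Q_j:=P_j/P_{j-1}$. Then $\Hom^\bullet(P_i,Q_j)$ is $\kk$ for $i=j$ and zero otherwise. Hence
\[ \Hom^\bullet(Q_i,Q_j)=\begin{cases}\kk & \text{if } i=j,\\ \kk[-1] & \text{if } i=j+1,\\ 0 & \text{otherwise.}\end{cases} \]
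By Theorem~\ref{thm:main}(i), the objects $\Psi Q_1,\dots,\Psi Q_m$ are spherical and satisfy the hypothesis of the second fact. This proves (b).

\medskip\noindent
\emph{Dependence on the characteristic.}
We first produce a line bundle whose cohomology is pure torsion.

\begin{lemma} \label{lem:torsion}
For $\ell\geq2$ there are a smooth projective toric variety $V_0$ and a toric line bundle $P$ on it, both defined independently of $\kk$, such that $H^\bullet(P)$ has dimension $2$ if $\ell=0$ in $\kk$, and vanishes otherwise.
\end{lemma}

\begin{proof}
Attach a disc to a circle by a map of degree $\ell$, and let $\Delta$ be a triangulation of the result with $r+1$ vertices. Its reduced cohomology with coefficients in $\kk$ has the dimensions in the statement. Let $I\subset\ko_{\IP^r}$ be the ideal of the union of the coordinate subspaces indexed by the faces of $\Delta$. By Mayer--Vietoris, the structure sheaf of this union has cohomology $H^\bullet(\Delta,\kk)$. Therefore $H^j(\IP^r,I)=\widetilde H^{j-1}(\Delta,\kk)$.

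Choose a birational toric morphism $\mu\colon V_0\to\IP^r$, with $V_0$ smooth and projective, such that $P:=I\cdot\ko_{V_0}$ is invertible. This only requires subdividing the fan, so it is independent of $\kk$. The bundle $P$ is relatively globally generated, so its higher direct images vanish by Demazure's theorem \cite[\S9.2]{CLS}. Its ordinary direct image is the integral closure of $I$, which equals $I$ because $I$ is radical. Thus $H^\bullet(P)=H^\bullet(I)$.
\end{proof}

Take $V=V_0\times\IP^1$, and choose $M$ toric and independent of $\kk$. Put $Q:=P\boxtimes\ko(1)$. Then $\Hom^\bullet(Q,\ko_V)=0$ and $\Hom^\bullet(\ko_V,Q)=H^\bullet(P)\otimes\kk^2$. The spherical objects $\Psi\ko_V$ and $\Psi Q$ are line bundles on $B$. By Theorem~\ref{thm:main}(i), the space $\Hom^\bullet(\Psi\ko_V,\Psi Q)$ has dimension $4$ if $\ell=0$ in $\kk$, and vanishes otherwise. The first and third facts now give (c), and Theorem~\ref{thm:toric} is proved.

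\section{Varieties of general type and proof of Theorem \ref{thm:gentype}}

\noindent
Let $\kk=\IC$. Take $V=\IP^{n-4}$ in Section~\ref{sec:functor}, and call the resulting toric variety $X_0$. In this section $T$ is its full torus. Let $U\subset X_0$ be the total space of $N$, an invariant open neighbourhood of $B$. We move $U$ into a toric variety over $\IP^n$ and then pass to a double cover.

\begin{lemma} \label{lem:model}
There are a smooth projective toric variety $X_1$ containing $U$ as an invariant open subset, and a birational toric morphism $\mu\colon X_1\to\IP^n$, such that:

\noindent
\begin{tabular}{l p{0.88\textwidth}}
(a) & $\mu$ maps $U\setminus T$ to a single fixed point $o$; \\
(b) & every invariant curve in $X_1$ of canonical degree zero lies in $B$.
\end{tabular}
\end{lemma}

\begin{proof}
As $\omega_U$ is trivial, there is a character $m_1$ with value $1$ on all ray generators of the fan of $U$. Extend it to a basis $m_1,\dots,m_n$ of the character lattice. After adding large multiples of $m_1$ to the other members, all $m_j$ are positive on all these generators. They then define a birational toric morphism $U\to\mathbb{A}^n\subset\IP^n$ which sends $U\setminus T$ to the origin.

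The common refinement of the fans of $X_0$ and $\IP^n$ is projective and contains the fan of $U$. Resolving it without changing its smooth cones \cite[Theorem 11.1.9]{CLS} gives a variety with property (a).

An invariant curve with both fixed points in $U$ is a complete curve in $U$ stable under scaling, so it lies in $B$. Every other invariant curve has a fixed point outside $U$. Now blow up all fixed points outside $U$, and perform this operation $r$ times in total. Each round raises the canonical degree of an invariant curve by $n-1$ for each of its fixed points outside $U$. For $r\gg0$, the original invariant curves not contained in $B$ therefore have positive degree.

Any new invariant curve first appears as a line in an exceptional $\IP^{n-1}$, with degree $-(n-1)$. It gains $2(n-1)$ in each later round. Its final degree is an odd multiple of $n-1$, which proves (b).
\end{proof}

Put $A:=\mu^*\ko(1)$. Choose $e>0$ so large that $K_{X_1}+eA$ is big on every orbit closure on which $\mu$ is generically finite, including $X_1$ itself. Let $\widetilde\IP\to\IP^n$ be the double cover branched along a general hypersurface of degree $2e$, which misses the fixed points. Define
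\[ \nu\colon X:=X_1\times_{\IP^n}\widetilde\IP\to X_1. \]
By Bertini's theorem, $X$ is a smooth projective variety. Its canonical divisor $K_X=\nu^*(K_{X_1}+eA)$ is big.

The morphism $\nu$ is \'etale along the preimage of $\mu^{-1}(o)$, and this preimage consists of two disjoint copies of $\mu^{-1}(o)$. So $X$ contains a copy of $B$ with normal bundle $N$. Since $H^\bullet(\ko_B)=\kk$, $H^\bullet(N)=0$ and $\det N=\omega_B$, the spectral sequence
\[ H^a(B,\Lambda^bN)\Rightarrow\mathrm{Ext}^{a+b}_X(\ko_B,\ko_B) \]
and adjunction show that $\ko_B$ is spherical. As in Section~\ref{sec:toric}, we obtain a free group of rank two in $\Aut_B(\DDD(X))$. Theorem~\ref{thm:gentype} now follows from the last lemma.

\begin{lemma}
The variety $X$ has no crepant contraction.
\end{lemma}

\begin{proof}
Suppose that $f$ is one. Among the orbit closures $W\subset X_1$ for which $\nu^{-1}(W)$ contains a contracted curve, choose one of minimal dimension. Then the image of every contracted curve in $\nu^{-1}(W)$ meets the open orbit $O\subset W$. Put $W':=\mu(W)$, with open orbit $O'$.

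Assume first that $\dim W=\dim W'$. Then $K_{X_1}+eA$ is big on $W$. Some multiple of it is linearly equivalent to the sum of an ample divisor and an effective divisor supported on $W\setminus O$. It therefore has positive degree on every curve meeting $O$. This contradicts crepancy, so $\dim W>\dim W'$.

Let $T'\subset T$ be the subtorus fixing $W'$ pointwise. Its orbits in $O$ are the fibres of $O\to O'$, and its action on $W$ lifts to the fibre product $\nu^{-1}(W)$. By Lemma~\ref{lem:limit}, $f$ contracts a $T'$-invariant curve $\Gamma\subset\nu^{-1}(W)$. As $\nu(\Gamma)$ meets $O$, the fibres of $O\to O'$ have dimension one. The part of $W$ over $O'$ is thus $\IP^1\times O'$, and $\Gamma=\IP^1\times\{y\}$ for a point $y\in\widetilde\IP$ over $O'$.

Suppose that $\dim W'>0$. Choose a complete curve in $\widetilde\IP$ through $y$ which lies over $W'$, and let $\Lambda$ be its normalisation. Resolve the rational map $\IP^1\times\Lambda\dashrightarrow X$ by blowing up points which do not lie over $O'$. One fibre of the resulting surface maps onto $\Gamma$. By Lemma~\ref{lem:surface}, $f$ contracts the images of all fibres. Each of these images contains a curve, because the fibres are numerically equivalent. Since $O'$ is affine, some fibre lies over $W'\setminus O'$. This contradicts the minimality of $W$.

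Hence $W'$ is a fixed point and $W=\nu(\Gamma)$ is an invariant curve with $A.W=0$. Crepancy gives $K_{X_1}.W=0$, so $W\subset B$ by Lemma~\ref{lem:model}(b). By the table in Section~\ref{sec:proof}, we have $N_j.W>0$ for some $j$. Let $S\subset X_1$ be the closure of the total space of $N_j|_W$. It is a smooth invariant surface on which $W^2>0$.

By Lemma~\ref{lem:model}(a), $S$ lies over $o$, so it lifts isomorphically to a surface in $X$ containing $\Gamma$. Lemma~\ref{lem:surface} shows that $f$ contracts this surface to a point. But $S$ contains an invariant curve which does not lie in $B$. By Lemma~\ref{lem:model}(b), the lift of this curve has non-zero canonical degree, a contradiction.
\end{proof}

\end{document}
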